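\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hc}{\mathcal{H}^\chi}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\bf Convergent Real-Time Path Integrals on Riemannian Manifolds
with Symmetry and Singular Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the real-time path integral on the quotient $Q=M/G$ of a
Riemannian manifold by an arbitrary isometric action of a compact Lie group,
and we prove that it converges in every representation sector.
The integral runs over broken geodesics of $Q$. Its integrand consists of the
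holonomy factor and the rotational and vibrational amplitudes obtained formally
by Tanimura, together with a correction potential which cannot be omitted.
Any orbit types may occur, and no compactness or curvature bound is required
of $M$. Coulomb potentials are allowed, and so are attractive inverse-square
potentials up to the critical coupling.
Paths are kept away from the singular orbits by a wall which recedes as the
time step decreases. We show that the wall always selects the Friedrichs
extension, and that for complete $M$ this is the reduced Hamiltonian.
Hence no boundary factor has to be inserted at a singular orbit.
We also find exactly when the reduced Schr\"odinger equation needs a boundary
condition there: some singular stratum must have codimension two or three,
and its isotropy group must fix a nonzero vector of the representation.
\end{abstract}

\section{Introduction}

A compact group of symmetries splits a quantum system into sectors, one for
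each irreducible representation. When the group $G$ acts isometrically on the
configuration space $M$, each sector describes a particle with internal states
which moves on $Q=M/G$ in a gauge field. The standard example is a molecule,
for which $G$ is the rotation group and $Q$ is the space of shapes
\cite{LR,TI}. This example already shows that $Q$ is seldom a manifold.
Collinear shapes have smaller orbits than the others, and the coefficients of
the reduced Hamiltonian diverge near them.

Tanimura \cite{Tanimura} proposed a path integral on $Q$ for an arbitrary
action. He wrote the weight of a path as the product of a holonomy factor, a
rotational energy amplitude and a vibrational energy amplitude. For a path
which meets a singular orbit he inserted the projection onto the vectors fixed
by the isotropy group. His derivation is formal. The measure on paths in $Q$
is not defined, the limit of time slicing is not shown to exist, and it is not
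shown that the projection determines the dynamics at the singularity.

Later work has dealt with parts of this problem. In imaginary time, Storchak
reduced the Wiener integral on a compact manifold and computed the Jacobian of
the reduction, first for free actions \cite{Storchak1} and then for actions
with a single orbit type \cite{Storchak2}. A general theory of equivariant
diffusions on principal bundles is given in \cite{ELL}. Reduced operators and
wave functions near singular configurations were studied in
\cite{ML,IY,FP}, without path integrals. In real time there is no measure on
paths, and convergence must be proved by other means. For Euclidean space this
was done by Nelson \cite{Nelson} and Fujiwara \cite{Fujiwara}. For curved
spaces there are results on compact locally symmetric spaces of rank one
\cite{Miyanishi} and on compact Lie groups \cite{DMM}. The most general one
known to us is due to Fukushima \cite{Fukushima}, who treats a scalar particle
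in a smooth potential on a compact smooth manifold. None of these results
covers a quotient with singular orbits, whose regular part is incomplete and
may have unbounded curvature.

The purpose of this paper is to prove the reduced path integral formula in
real time for every isometric action of a compact group. The result is
Eq.~(\ref{main}). It holds with any number of orbit types, in every sector, on
noncompact manifolds and with singular potentials. As far as we know it is new
even for the trivial group, where it gives a convergent real-time path integral
on every Riemannian manifold, complete or not. As a byproduct we obtain the
necessary and sufficient condition (\ref{criterion}) for the reduced
Hamiltonian to be essentially self-adjoint away from the singular orbits.
This condition fails for every triatomic molecule, and the path integral gives
the correct evolution nevertheless.

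There are two difficulties. The first is that the error of one time step must
be controlled in a region which approaches the singularity. We do this by
comparing one step with a function of the exact Hamiltonian. The comparison is
an equivariant form of Hadamard's parametrix method. The second is that the
usual consistency argument cannot identify the limit when there are many
self-adjoint extensions. This is a problem of the quantum Zeno type, which
Exner and Ichinose \cite{EI} studied for products of projections with an exact
unitary group. Like them we use Chernoff's theorem \cite{Chernoff} and Kato's
method of weak limits of resolvents \cite{Kato}, but we do not use their
theorem. We prove instead a direct energy bound for a smooth receding wall.

This paper is organized as follows. Section 2 defines the reduced system.
In Sec.~3 we derive an exact identity for kernels carried by horizontal
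geodesics, and in Sec.~4 we use it to estimate the short-time amplitude.
In Sec.~5 we take the limit and arrive at the path integral. Section 6 treats
the singular orbits, Sec.~7 gives examples, and Sec.~8 lists what remains open.
An estimate of a Fresnel integral is left to the appendix.

\section{Reduction of quantum system}

Let $M$ be a connected Riemannian manifold with volume element $dx$ and
nonnegative Laplacian $\Delta$. Let a compact Lie group $G$ with Lie algebra
$\mathfrak g$ act on it isometrically, and let $p:M\to Q=M/G$ be the
projection. Fix an irreducible unitary representation $\rho$ of $G$ on $\Hc$.
The states of the reduced system are the square integrable functions
$\psi:M\to\Hc$ which are equivariant \cite{TI},
\begin{equation}
 \psi(gx)=\rho(g)\psi(x).
\end{equation}
The orthogonal projection onto them is the average
$(P^\chi\psi)(x)=\int_G dg\,\rho(g)\psi(g^{-1}x)$. For an invariant open set
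$\Omega$ we write $\D(\Omega)$ for the smooth equivariant functions with
compact support in $\Omega$. Inner products are antilinear in the first
argument.

Let $G_x$ be the isotropy group of $x$, let $\theta_x:\mathfrak g\to T_xM$ be
the infinitesimal action, and let $N_x$ be the horizontal space, that is, the
orthogonal complement of the image of $\theta_x$. We use two standard facts
\cite{Bredon}. The slice theorem says that, for a small ball $B\subset N_x$,
the map $(g,v)\mapsto g\exp_x v$ identifies $G\times_{G_x}B$ with an open tube
around the orbit. The principal orbit theorem implies that the union $M_0$ of
the orbits of maximal dimension is open, dense and of full measure. We call
$\Sigma=M\setminus M_0$ the singular set. Note that $M_0$ may contain several
orbit types, so $M_0/G$ is in general an orbifold. We assume that its dimension
$m$ is positive.

Fix an Ad-invariant inner product on $\mathfrak g$. On $M_0$ the map $\theta_x$
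has constant rank, and hence the following objects are smooth there.
The connection form $\omega_x:T_xM\to(\ker\theta_x)^\perp$ vanishes on $N_x$
and inverts $\theta_x$ on its image. The invariant function $j(x)$ is the
product of the nonzero singular values of $\theta_x$; for a molecule, $j^2$ is
the determinant of the inertia tensor. The rotational energy operator of
\cite{Tanimura} is
\begin{equation}
 \Lambda(x)=-\sum_i\rho_*(\omega_x(e_i))^2,\qquad
 \Lambda(gx)=\rho(g)\Lambda(x)\rho(g)^{-1},
 \label{Lambda}
\end{equation}
where $\{e_i\}$ is an orthonormal basis of $T_xM$.

Now let $\Omega\subset M_0$ be any invariant open set. We consider a real
invariant potential $V=V_0+V_1$ on $\Omega$ and put
\begin{equation}
 \E(\phi,\psi)=\int_\Omega dx\,
 \Big\{\tfrac12\bra d\phi,d\psi\ket+V_0\bra\phi,\psi\ket\Big\},
 \qquad \E(\psi)=\E(\psi,\psi).
\end{equation}
Our assumptions are the following.
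\begin{itemize}
\item[(A)] $V_0$ is smooth on $\Omega$, and $\E(\psi)\ge0$ for
$\psi\in\D(\Omega)$.
\item[(B)] $V_1$ is measurable, and
$\|V_1\psi\|^2\le C\{\E(\psi)+\|\psi\|^2\}$ for $\psi\in\D(\Omega)$.
\end{itemize}
The function $V_0$ itself need not be bounded below. Any lower bound on $\E$
is enough, since a constant can be moved from $V_1$ to $V_0$. Let $H_0\ge0$ be
the Friedrichs extension of $\frac12\Delta+V_0$ on $\D(\Omega)$, that is, the
operator of the closure of $\E$. By (B) and the Kato--Rellich theorem,
\begin{equation}
 H=H_0+V_1 \label{H}
\end{equation}
is self-adjoint on the domain of $H_0$.

The case of main interest is the following.
\begin{itemize}
\item[(C)] $M$ is complete and $\Omega=M_0$. The function $V_0$ is smooth and
nonnegative on $M$, and $\|V_1\phi\|^2\le C\{\|d\phi\|^2+\|\phi\|^2\}$ for
$\phi\in C_c^\infty(M)$.
\end{itemize}
Then (A) and (B) hold. Moreover $\frac12\Delta+V_0$ is essentially self-adjoint
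on $C_c^\infty(M)$ \cite{BMS}, and therefore so is $\frac12\Delta+V$.
The restriction of its closure to equivariant functions is the reduced
Hamiltonian $H^\chi$ of \cite{Tanimura}. We will show in Sec.~6 that
$H=H^\chi$. Until then we use only (A) and (B).

\section{Reduction of kernel}

Fix $x\in\Omega$, take orthonormal coordinates $v^1,\dots,v^m$ on $N_x$, and
put $y(v)=\exp_xv$. Each geodesic $s\mapsto y(sv)$ stays horizontal, because
its velocity has a constant inner product with every Killing field. With $P_N$
the horizontal projection, we define
\begin{equation}
 \gamma_{ab}=\bra P_N\partial_ay,P_N\partial_by\ket,\quad
 \gamma=\det(\gamma_{ab}),\quad
 A_a=\rho_*(\omega(\partial_ay)),\quad
 \mu=\frac{j(y)}{j(x)}\sqrt\gamma .
\end{equation}
We call a closed ball $B\subset N_x$ around the origin admissible if $y(v)$ is
defined on it, lies in $\Omega$, and has $\gamma>0$. The Gauss lemma in $M$ and
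the horizontality of the radial geodesics give
\begin{equation}
 \gamma_{ab}v^b=v^a,\qquad v^aA_a=0. \label{gauss}
\end{equation}
Thus $v$ is a normal coordinate for the quotient metric, and $A$ is in the
radial gauge.

Let $K$ be the identity component of $G_x$. Since the orbit of $x$ has maximal
dimension, the slice theorem shows that $K$ acts trivially on $N_x$. For an
admissible ball we therefore have an equivariant local diffeomorphism
\begin{equation}
 G/K\times B\to\Omega,\qquad (gK,v)\mapsto g\,y(v). \label{model}
\end{equation}
We pull back the metric by it. Then the projection to $(B,\gamma_{ab})$ is a
Riemannian submersion, and the volume element is $j\sqrt\gamma\,dv$ times a
fixed invariant measure on $G/K$. An equivariant function $\psi$ on
$G/K\times B$ is the same as a function $\Psi(v)$ with values in the $K$-fixed
vectors, and $A_a$ and $\Lambda$ preserve these vectors. Equivariance gives
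$d\psi(\theta(X))=\rho_*(X)\psi$, and hence
\begin{equation}
 |d\psi|^2=\gamma^{ab}\bra D_a\Psi,D_b\Psi\ket+\bra\Psi,\Lambda\Psi\ket,
 \qquad D_a=\partial_a-A_a .
\end{equation}
The operator of this quadratic form is
$\Delta\psi=-\mu^{-1}D_a(\mu\gamma^{ab}D_b\Psi)+\Lambda\Psi$. In terms of
$\Xi=\mu^{1/2}\Psi$ it reads
\begin{equation}
 \mu^{1/2}\Delta\psi=-D_a(\gamma^{ab}D_b\Xi)
 +\big\{\Lambda+\mu^{-1/2}\partial_a(\gamma^{ab}\partial_b\mu^{1/2})\big\}\Xi .
 \label{slice}
\end{equation}
This identity is local, so it holds for every smooth equivariant function on
$\Omega$.

For a function $k$ supported in an admissible ball we define
\begin{equation}
 (I[k]\psi)(x)=\int_{N_x}dv\,k(v)\,\mu(v)^{1/2}\,\psi(\exp_xv).
 \label{I}
\end{equation}
Suppose that $k$ is smooth, scalar and radial. Then (\ref{gauss}) gives
$\gamma^{ab}\partial_ak=\partial_bk$ and $A_a\partial_ak=0$. Two integrations by
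parts yield
\begin{equation}
 \int dv\,k\,D_a(\gamma^{ab}D_b\Xi)=\int dv\,
 \Big[\nabla^2k+k\big\{\partial_b(\gamma^{ab}A_a)+\gamma^{ab}A_aA_b\big\}\Big]\Xi,
\end{equation}
where $\nabla^2=\sum_a\partial_a^2$ is the flat operator. Combining this with
(\ref{slice}) we obtain the exact identity
\begin{equation}
 I[k]\,(\tfrac12\Delta+V_0)\psi=I[-\tfrac12\nabla^2k]\,\psi+I[kW_x]\,\psi ,
 \label{intertwine}
\end{equation}
in which $W_x$ is the matrix function
\begin{equation}
 W_x(v)=V_0(y)+\tfrac12\Lambda(y)
 +\tfrac12\mu^{-1/2}\partial_a(\gamma^{ab}\partial_b\mu^{1/2})
 -\tfrac12\big\{\partial_b(\gamma^{ab}A_a)+\gamma^{ab}A_aA_b\big\}.
\end{equation}

Let us evaluate it at $v=0$. By (\ref{gauss}), $A_a(0)=0$ and
$\partial_bA_a(0)$ is antisymmetric, so the last term vanishes. In normal
coordinates $\gamma^{1/4}=1-\frac1{12}\mathrm{Ric}_Q(v,v)+O(|v|^3)$. Hence
\begin{equation}
 W(x):=W_x(0)=V_0+\tfrac12\Lambda+V_c,\qquad
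 V_c=-\frac{\Delta_Q\sqrt j}{2\sqrt j}-\frac{R_Q}{12},
 \label{Vc}
\end{equation}
where $\Delta_Q$ and $R_Q$ are the nonnegative Laplacian and the scalar
curvature of the quotient metric. Both terms of $V_c$ are known. The first is
the reduction Jacobian \cite{Storchak1,LR}, and the second is DeWitt's term
\cite{DeWitt}. They need not vanish when $M$ is flat.

The coefficients in (\ref{intertwine}) are unbounded on $\Omega$ in general.
We measure their size by a \emph{length scale}. By this we mean an invariant,
locally Lipschitz function $L:\Omega\to(0,1]$ with $|dL|\le1$, such that the
ball $|v|\le L(x)$ is admissible and on it
\begin{equation}
 \mu\le4,\quad j(y)\ge\tfrac12j(x),\quad
 \|W(x)\|\le\frac1{L(x)^2},\quad
 \|W_x(v)-W(x)\|\le\frac{|v|}{L(x)^3}.
 \label{scale}
\end{equation}
A length scale always exists. Indeed, the conditions on the ball at $x$ remain
true when the number $L(x)$ is decreased, and by smoothness a single positive
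number satisfies them on a neighborhood of any given point. Let $L_0(x)$ be
half the supremum of the numbers in $(0,1]$ which satisfy them at $x$. Then
$L(x)=\inf_{x'}\{L_0(x')+\mathrm{dist}_\Omega(x,x')\}$ is a length scale.
We fix any one length scale from now on.

We also need a bound on $I[k]$. The geodesic flow on the horizontal bundle over
$\Omega$ preserves the measure $j^{-1}dx\,dv$ (compare \cite{LT}). This is a
local statement, so we may check it in the model (\ref{model}). There the
horizontal bundle fibers over $TB$ with fiber $G/K$, and the measure is the
Liouville measure of $TB$ times the fixed invariant measure of $G/K$. The flow
covers the geodesic flow of $B$ and maps fibers to fibers equivariantly, so it
preserves both factors.

Now let $k(x,v)$ be a matrix function with $\|k(x,v)\|\le k_0(v)$, where $k_0$
is radial and is supported in $|v|\le\eps$. At a point with $L(x)\ge\eps$, the
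Schwarz inequality and (\ref{scale}) give
\[
 |I[k]\psi(x)|^2\le\frac{8\|k_0\|_1}{j(x)}\int dv\,k_0(v)\,j(y)\,|\psi(y)|^2 .
\]
We integrate over $x$ and change variables by the time-one map of the flow,
which is injective and preserves $|v|$. The result is
\begin{equation}
 \big\|1_{\{L\ge\eps\}}\,I[k]\big\|\le3\int_{\R^m}dv\,k_0(v).
 \label{schur}
\end{equation}

\section{Short-time amplitude}

Choose a smooth nonincreasing function $\eta$ on $\R$ which equals $1$ on
$(-\infty,\frac12]$ and $0$ on $[1,\infty)$. The supremum of $1-\eta$ on
$(-\infty,u]$ is $1-\eta(u)$. The Landau--Kolmogorov inequality
$\|F^{(i)}\|_\infty\le C_N\|F\|_\infty^{1-i/N}\|F^{(N)}\|_\infty^{i/N}$ on this
half-line therefore gives
\begin{equation}
 |\eta^{(i)}|\le C_N(1-\eta)^{1-i/N},\qquad 1\le i<N. \label{eta}
\end{equation}
Choose also two exponents such that
\begin{equation}
 0<2\alpha<\delta,\qquad (m+3)\delta+6\alpha<1, \label{exponents}
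\end{equation}
for instance $\delta=3\alpha=1/(m+6)$. For a time step $\tau>0$ we put
\begin{equation}
 h=\tau^\delta,\qquad \ell=\sqrt{\tau/h},\qquad \eps=\tau^\alpha .
\end{equation}
Then $\sqrt\tau\ll\ell\ll\eps\ll1$ as $\tau\to0$, and we always take $\tau$
small. The length $\ell$ limits one step, and $\eps$ fixes the position of the
wall. They enter through
\begin{equation}
 k_\tau(v)=\frac{e^{i|v|^2/2\tau}}{(2\pi i\tau)^{m/2}}\,
 \eta\Big(\frac{|v|^2}{\ell^2}\Big),\qquad
 w(x)=\eta\Big(\frac{\eps}{L(x)}\Big).
 \label{kw}
\end{equation}
The wall function $w$ vanishes where $L\le\eps$ and equals $1$ where
$L\ge2\eps$. We define the short-time amplitude by
\begin{equation}
 F_\tau=w\,e^{-i\tau(V+\Lambda/2+V_c)}\,I[k_\tau]
 =e^{-i\tau V_1}e^{-i\tau W}\,w\,I[k_\tau]. \label{F}
\end{equation}
It maps equivariant functions to equivariant functions.

The bound (\ref{schur}) gives only $\|F_\tau\|\le Ch^{-m/2}$, which is useless
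for taking powers. To see the cancellations we will write $k_\tau$ as a
superposition of the Gaussians $\Gamma_z(v)=(2\pi z)^{-m/2}e^{-|v|^2/2z}$ with
$\re(1/2z)=\ell^{-2}$. In this section $O(\cdot)$ refers to the operator norm,
and constants depend only on $m,\eta,\delta,\alpha$. The matrix $W$ always
occurs on the support of $w$, where $\|W\|\le\eps^{-2}$.

First we treat one such Gaussian. We have $\re z>0$ and $|z|\le\ell^2$. Put
$S=(\ell^2/|z|)^{m/2}$. On the segment $\zeta=rz$, $0<r\le1$, the moments are
\begin{equation}
 \int dv\,|v|^a\,|\Gamma_\zeta(v)|=C_a\,S\,(\sqrt r\,\ell)^a. \label{moments}
\end{equation}
Let $\kappa(v)=\eta(|v|^2/\eps^2)$ and $I_\zeta=wI[\kappa\Gamma_\zeta]$. Then
$\|I_\zeta\|\le CS$. Since
$\partial_\zeta\Gamma_\zeta=\frac12\nabla^2\Gamma_\zeta$,
Eq.~(\ref{intertwine}) gives
\begin{align}
 &\partial_\zeta I_\zeta+I_\zeta(\tfrac12\Delta+V_0)=WI_\zeta+E_\zeta,
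 \label{ode}\\
 &E_\zeta=wI\big[\kappa\Gamma_\zeta\,(W_x-W(x))
 -\nabla\kappa\cdot\nabla\Gamma_\zeta-\tfrac12\Gamma_\zeta\nabla^2\kappa\big].
 \nonumber
\end{align}
The derivatives of $\kappa$ are supported where $|v|$ is comparable to $\eps$,
and $|\zeta|\le\eps^2$. Hence the function in the bracket is bounded by
$C\eps^{-3}(|v|+|v|^3/|\zeta|)\,|\Gamma_\zeta|$. From (\ref{schur}) and
(\ref{moments}) we get
\begin{equation}
 \|E_\zeta\|\le CS\,|z|^{-1}(\ell/\eps)^3 .
\end{equation}

Let $\psi$ have bounded spectral support for $H_0$. By interior elliptic
regularity, $(e^{-\zeta H_0}\psi)(x)$ is smooth in $(\zeta,x)$, and $H_0$ acts
on it as $\frac12\Delta+V_0$. Thus we can use (\ref{ode}) to differentiate
$I_{\zeta'}e^{-(\zeta-\zeta')H_0}\psi$ in $\zeta'$ at each point $x$. As
$\zeta'\to0$ along the segment, $\Gamma_{\zeta'}$ is an approximate identity.
Integrating, and using the density of such $\psi$, we find
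\begin{equation}
 I_\zeta-we^{-\zeta H_0}=\int_0^\zeta d\zeta'\,
 (WI_{\zeta'}+E_{\zeta'})\,e^{-(\zeta-\zeta')H_0}. \label{duhamel}
\end{equation}
The exponentials are contractions, so the left side is $O(S\ell^2/\eps^2)$.
We use this to replace $I_{\zeta'}$ by $we^{-\zeta'H_0}$ on the right side, at
the cost of an error $O(S\ell^4/\eps^4)$. Setting $\zeta=z$ we obtain
\begin{equation}
 I_z=w\,(1+zW)\,e^{-zH_0}+O(S\ell^3/\eps^3). \label{gaussian}
\end{equation}

Next we form the superposition. The function $e^u\eta(u)$ on $u\ge0$ extends to
an element of $C_c^\infty(\R)$. So there is a Schwartz function $\beta$ with
$\eta(u)=\int ds\,\beta(s)e^{-(1+is)u}$ for $u\ge0$, and
\begin{equation}
 k_\tau=\int ds\,\beta(s)\,c_s\,\Gamma_{z_s},\qquad
 \frac1{2z_s}=-\frac{i}{2\tau}+\frac{1+is}{\ell^2},\qquad
 c_s=\frac{(2\pi z_s)^{m/2}}{(2\pi i\tau)^{m/2}} .
\end{equation}
Note that $|c_s|S=h^{-m/2}$ for every $s$, and that $\kappa k_\tau=k_\tau$.
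For $\lambda\ge0$ define
\begin{equation}
 f(\lambda)=\int ds\,\beta(s)\,c_s\,e^{-z_s\lambda},
 \quad\mbox{so that}\quad
 f(\tfrac12|\xi|^2)=\int dv\,k_\tau(v)\,e^{-i\xi\cdot v}. \label{f}
\end{equation}
Integration of (\ref{gaussian}) over $s$ gives
\begin{equation}
 wI[k_\tau]=w\big\{f(H_0)-Wf'(H_0)\big\}+O(h^{-m/2}\ell^3/\eps^3).
 \label{superposed}
\end{equation}

The function $f$ involves only flat space. We show in the appendix that
\begin{equation}
 \begin{gathered}
 |f|\le1+C\tau^2,\qquad |f'+i\tau f|\le Ch\tau,\\
 |f(\lambda)-e^{-i\tau\lambda}|\le C\tau^2
 \quad\mbox{for}\quad\tau\lambda\le\frac1{4h}.
 \end{gathered}
 \label{fbounds}
\end{equation}
By the second bound, the main term of (\ref{superposed}) equals
$w(1+i\tau W)f(H_0)+O(h\tau/\eps^2)$. On the support of $w$ we also have
$e^{-i\tau W}(1+i\tau W)=1+O(\tau^2/\eps^4)$. Let us introduce the contractions
\begin{equation}
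 U=\frac{f(H_0)}{\max(1,\sup|f|)},\qquad T_\tau=e^{-i\tau V_1}\,w\,U .
\end{equation}
Collecting the errors, we conclude that
\begin{equation}
 \|F_\tau-T_\tau\|\le C\tau\big(\tau^{1-4\alpha}+\tau^{\delta-2\alpha}
 +\tau^{\{1-(m+3)\delta-6\alpha\}/2}\big)\le C\tau^{1+\delta'}
 \label{onestep}
\end{equation}
for some $\delta'>0$, by (\ref{exponents}). With $\tau=t/n$ it follows that
\begin{equation}
 \|F_\tau^n-T_\tau^n\|\le(1+C\tau^{1+\delta'})^n-1\to0
 \qquad(n\to\infty), \label{powers}
\end{equation}
uniformly for bounded $t$.

\section{Reduction of path integral}

It remains to find the limit of $T_{t/n}^n$. We use Chernoff's theorem
\cite[Theorem 1.1]{Chernoff}: if $T_\tau$ are contractions and
\begin{equation}
 \big(1+\tau^{-1}(1-T_\tau)\big)^{-1}\to(1+iH)^{-1}
 \quad\mbox{strongly as }\tau\to0, \label{resolvent}
\end{equation}
then $T_{t/n}^n\to e^{-itH}$ strongly, uniformly for bounded $t>0$.
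The wall absorbs probability at every step. To prove (\ref{resolvent}) we must
show that it leaves neither absorption nor a different boundary condition in
the limit.

We begin with a weighted estimate, obtained by Davies' method \cite{Davies}.
Define a bounded invariant function $\Phi$ by
\begin{equation}
 e^{2\Phi}=1-w+\tau .
\end{equation}
By (\ref{eta}) with $N=4$ we have $|dw|\le C\eps^{-1}(1-w)^{3/4}$.
Since $\alpha<1/4$, this gives
\begin{equation}
 |d\Phi|\le C\eps^{-1}\tau^{-1/4}\le\tau^{-1/2} \label{slow}
\end{equation}
for small $\tau$.

Equivariant Lipschitz functions $u$ of compact support belong to the form
domain of $H_0$, as one sees by mollifying and averaging. If $a,b$ are real
invariant functions with bounded gradients and $a^2+b^2=1$, then
\[
 \E(au)+\E(bu)=\E(u)+\tfrac12\|u\,da\|^2+\tfrac12\|u\,db\|^2 .
\]
Take for $a$ a small multiple of $e^{\pm\Phi}$ and use $\E(bu)\ge0$. It follows
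that multiplication by $e^{\pm\Phi}$ is bounded on the form domain.
Next, with $J=\im\bra u\,d\Phi,du\ket$, direct expansion gives
\begin{align*}
 \E(e^\Phi u,e^{-\Phi}u)&=\E(u)-\tfrac12\|u\,d\Phi\|^2+iJ,\\
 0\le\E(e^{\pm i\Phi}u)&=\E(u)+\tfrac12\|u\,d\Phi\|^2\pm J .
\end{align*}
Hence for $|s|\le1$,
\begin{equation}
 \re\big\{(1+is)\,\E(e^\Phi u,e^{-\Phi}u)\big\}
 \ge-\|u\,d\Phi\|^2\ge-\tau^{-1}\|u\|^2 .
\end{equation}
By continuity this holds on the whole form domain. It shows that
$u(t)=e^\Phi e^{-(1+is)tH_0}e^{-\Phi}u(0)$ satisfies
$\frac d{dt}\|u\|^2\le2\tau^{-1}\|u\|^2$, so $\|u(\tau)\|\le e\|u(0)\|$.
Averaging over $s$, we obtain
\begin{equation}
 \|e^\Phi Ze^{-\Phi}\|\le e,\qquad
 Z:=\frac12\int_{-1}^1ds\,e^{-(1+is)\tau H_0}
 =e^{-\tau H_0}\,\frac{\sin\tau H_0}{\tau H_0}. \label{Z}
\end{equation}
The operator $Z$ is a self-adjoint contraction and tends strongly to $1$.
It is chosen to have the same sign as $\sin\tau H_0$, and in fact
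\begin{equation}
 Z\sin\tau H_0\ge\tau H_0Z^2 . \label{positive}
\end{equation}

Now we derive the energy bound. Let $\|\psi\|=1$, and put
\[
 u=u_\tau=\big(1+\tau^{-1}(1-T_\tau)\big)^{-1}\psi,\qquad u'=Uu .
\]
Since $T_\tau$ is a contraction,
\begin{equation}
 \|u\|^2\le\re\bra u,\psi\ket,\qquad \|u'\|\le\|u\|\le1 . \label{accretive}
\end{equation}
The equation for $u$ is $e^{-i\tau V_1}wu'=u+\tau(u-\psi)$. It implies
$\|wu'\|\ge\|u\|-2\tau$, and therefore $\bra u',(1-w^2)u'\ket\le4\tau$.
As $1-w\le1-w^2$, we get
\begin{equation}
 \|e^\Phi u'\|^2\le5\tau . \label{loss}
\end{equation}
The same equation can be written as
\begin{equation}
 u-u'=(e^{-i\tau V_1}-1)\,wu'-(1-w)\,u'-\tau(u-\psi). \label{split}
\end{equation}
We take the inner product of $Zu'$ with both sides and keep the imaginary part.
Put $X=\|H_0^{1/2}Zu\|$.

On the left side $\bra Zu',u'\ket$ is real. By (\ref{fbounds}) we have
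$\|Z(U^*-e^{i\tau H_0})\|\le C\tau^2+2e^{-1/4h}\le C\tau^2$. Thus
(\ref{positive}) gives
\begin{equation}
 \im\bra Zu',u-u'\ket=\im\bra u,ZU^*u\ket\ge\tau X^2-C\tau^2 .
\end{equation}
On the right side the first term contributes at most $\tau\|V_1Zu'\|$. This is
at most $C\tau(1+X)$ by (B), since $U$ commutes with $H_0$. The second term
contributes at most $\|e^\Phi Zu'\|\,\|e^\Phi u'\|\le5e\tau$, by (\ref{Z}) and
(\ref{loss}). The third contributes at most $2\tau$. Hence $X^2\le C(1+X)$,
which means that
\begin{equation}
 \|H_0^{1/2}Zu_\tau\|\le C\quad\mbox{for all small }\tau. \label{energy}
\end{equation}

Let $u_0$ be a weak limit of $u_\tau$ along a sequence $\tau\to0$. Then
$Zu_\tau$ has the same weak limit. By (\ref{energy}), $u_0$ belongs to the form
domain of $H_0$. For $\phi\in\D(\Omega)$ and small $\tau$ we have $w=1$ on the
support of $\phi$, so
\begin{equation}
 \frac{1-T_\tau^*}{\tau}\,\phi
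 =\frac{1-U^*}{\tau}\,\phi+U^*\,\frac{1-e^{i\tau V_1}}{\tau}\,\phi
 \;\to\;-iH\phi .
\end{equation}
Here we used dominated convergence: by (\ref{fbounds}),
$(1-f(\lambda))/\tau$ tends to $i\lambda$ and is bounded by $C(1+\lambda)$.
Passing to the limit in the equation for $u_\tau$, we find
\begin{equation}
 \bra\phi,u_0\ket+i\E(\phi,u_0)+i\bra\phi,V_1u_0\ket=\bra\phi,\psi\ket .
\end{equation}
By the definition of the Friedrichs extension, $\D(\Omega)$ is a form core.
Hence $u_0$ is in the domain of $H_0$ and $u_0=(1+iH)^{-1}\psi$. In particular
the weak limit does not depend on the sequence. Finally (\ref{accretive}) gives
$\limsup\|u_\tau\|^2\le\re\bra u_0,\psi\ket=\|u_0\|^2$, so the convergence is
strong. This proves (\ref{resolvent}). Together with (\ref{powers}) it shows
that $F_{t/n}^n\to e^{-itH}$ strongly.

Let us write out $F_\tau^n$. Starting from the final point $x_n=x$, we choose
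successively
\begin{equation}
 v_i\in N_{x_i},\qquad x_{i-1}=\exp_{x_i}v_i\qquad(i=n,\dots,1).
\end{equation}
The points $q_i=p(x_i)$ are the vertices of a broken geodesic in $Q$ whose
segments have lengths $|v_i|$, and the points $x_i$ lie on its horizontal lift.
Pick any point $\sigma(q)$ in each orbit, write $x_0=g\,\sigma(q_0)$, and put
$\widetilde x_i=g^{-1}x_i$. Then $\widetilde x$ is a horizontal lift starting
from $\sigma(q_0)$, and $x=g\,\widetilde x_n$. Thus $\rho(g)$ is the holonomy
factor of \cite{Tanimura}. The factors $j$ in $\mu$ cancel at the intermediate
vertices, and they leave the measure
\begin{equation}
 [dq]_n=\sqrt{\frac{j(q_0)}{j(q_n)}}\;\prod_{i=1}^n
 w(q_i)\,\eta\Big(\frac{|v_i|^2}{\ell^2}\Big)\,
 \frac{\gamma(v_i)^{1/4}\,dv_i}{(2\pi i\tau)^{m/2}} . \label{measure}
\end{equation}
Here $\gamma^{1/4}dv$ is the volume element of $Q$ times the square root of the
Van Vleck determinant $\gamma^{-1/2}$. Moving $\rho(g)$ to the left by
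(\ref{Lambda}), we arrive at the main result of this paper.

\medskip\noindent
{\it Assume {\rm(A)} and {\rm(B)}. Take any length scale $L$, any cutoff $\eta$
as in Sec.~4 and any exponents satisfying {\rm(\ref{exponents})}, and put
$\tau=t/n$. Then for every square integrable equivariant function $\psi$ on
$\Omega$,
\begin{align}
 (e^{-itH}\psi)(x)=\lim_{n\to\infty}\int[dq]_n\;&\rho(g)\;
 e^{-i\tau\Lambda(\widetilde x_n)/2}\cdots e^{-i\tau\Lambda(\widetilde x_1)/2}
 \nonumber\\
 &\times\exp\Big[i\tau\sum_{i=1}^n\Big\{\frac{|v_i|^2}{2\tau^2}
 -V(q_i)-V_c(q_i)\Big\}\Big]\,\psi(\sigma(q_0)).
 \label{main}
\end{align}
The limit exists in the $L_2$ norm, uniformly for $t$ in bounded subsets of
$(0,\infty)$.}
\medskip

Each integral in (\ref{main}) converges absolutely for almost every $x$, by the
proof of (\ref{schur}). The time and the action are real, and both cutoffs are
tied to the single limit $n\to\infty$. The allowed speed $\ell/\tau$ tends to
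infinity, and the wall leaves every compact subset of $\Omega$.

\section{Singular points and boundary condition}

In this section we assume (C). For $x\in\Sigma$, let $N_x^{G_x}$ be the space of
horizontal vectors fixed by $G_x$, and put
\begin{equation}
 c(x)=\dim N_x-\dim N_x^{G_x}.
\end{equation}
In a tube $\mathcal U=G\exp_xB$, the points with isotropy group conjugate to
$G_x$ form the closed submanifold $Y=G\exp_x(B\cap N_x^{G_x})\subset\Sigma$.
Its codimension in $M$ is $c(x)$. Every other point of the tube has isotropy
group conjugate to a proper subgroup of $G_x$. We have $c(x)\ge2$. Otherwise
the identity component of $G_x$ would act trivially on $N_x$, and the whole
tube would lie in $\Sigma$, although $M_0$ is dense.

The projection which is inserted at a singular point in \cite{Tanimura} is
$B^\chi(x)=\int_{G_x}dg\,\rho(g)$. Its image consists of the vectors fixed by
$G_x$, and it contains the value at $x$ of every continuous equivariant
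function. We will be concerned with the condition
\begin{equation}
 B^\chi(x)=0\quad\mbox{for every }x\in\Sigma\mbox{ with }c(x)\le3 .
 \label{criterion}
\end{equation}

Let $\Theta$ be an equivariant distribution on $M$ which is supported in
$\Sigma$, and let $W^s_{\rm loc}$ denote the local $L_2$ Sobolev spaces.
We first show that $\Theta=0$ in each of two cases:
\begin{itemize}
\item[(i)] $\Theta\in W^{-1}_{\rm loc}$;
\item[(ii)] $\Theta\in W^{-2}_{\rm loc}$, and (\ref{criterion}) holds.
\end{itemize}
Suppose that $\Theta\neq0$. Among the points of its support choose $x$ such
that $G_x$ has the least dimension and, subject to this, the least number of
components. Then within the tube $\mathcal U$ the support lies in $Y$.
Since $\Theta(\phi)=\Theta(P^\chi\phi)$, we reach a contradiction if we show
that $\Theta$ vanishes on every $\phi\in\D(\mathcal U)$.

Let $r(g\exp_xv)$ be the distance of $v$ from $N_x^{G_x}$, and put
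$\phi_k=\eta(k^{-1}\log(1/r))\,\phi$. This function vanishes near $Y$, so
$\Theta(\phi_k)=0$. The first and second derivatives of the cutoff factor are
$O(1/kr)$ and $O(1/kr^2)$, and they vanish for $r<e^{-k}$. Moreover
\[
 \frac1{k^2}\int_{e^{-k}}^1dr\,r^{c-1-2s}\le\frac1k\qquad\mbox{if }c\ge2s .
\]
Hence $\phi_k\to\phi$ in $W^1$ because $c(x)\ge2$, and in $W^2$ if $c(x)\ge4$.
If $c(x)\le3$ and $B^\chi(x)=0$, then $\phi$ vanishes on $Y$ and $\phi=O(r)$.
The terms of $\nabla^2\phi_k$ in which the cutoff is differentiated are then
$O(1/kr)$, and again $\phi_k\to\phi$ in $W^2$. So $\Theta(\phi)=0$ in both
cases.

Case (i) identifies the limit of the path integral. The closed form of
$\frac12\Delta+V_0$ on equivariant functions on $M$ has the core $\D(M)$.
Suppose that an element $u$ of its domain is orthogonal to $\D(M_0)$ in the
form inner product. Then $\Theta=(\frac12\Delta+V_0+1)u$ is supported in
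$\Sigma$ and lies in $W^{-1}_{\rm loc}$. Therefore $\Theta=0$, and so $u=0$.
Thus $\D(M_0)$ is a form core as well, and we conclude the following.

\medskip\noindent
{\it Under {\rm(C)} we have $H=H^\chi$. The path integral {\rm(\ref{main})},
in which no path touches a singular orbit, converges to the reduced
time-evolution operator $e^{-itH^\chi}$ in every sector.}
\medskip

Case (ii) tells us when there were other self-adjoint extensions to choose
from. Assume (\ref{criterion}), and take $\lambda$ with $H^\chi+\lambda\ge1$.
If an equivariant $u\in L_2$ is orthogonal to $(H^\chi+\lambda)\D(M_0)$, then
$\Theta=(\frac12\Delta+V+\lambda)u$ is supported in $\Sigma$. It lies in
$W^{-2}_{\rm loc}$, because $V_1u\in W^{-1}_{\rm loc}$ by (C). Hence $\Theta=0$,
and $u=0$ since $\D(M)$ is an operator core. So $\D(M_0)$ is an operator core
for $H^\chi$.

Conversely, suppose that $c(x)\le3$ and that $G_x$ fixes a vector $e\neq0$, for
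some $x\in\Sigma$. For small $a>0$ the formula
$\phi(g\exp_xv)=\eta(|v|^2/a^2)\rho(g)e$ defines an element of $\D(M)$ whose
restriction to $Y$ is not zero. The graph norm of $H^\chi$ controls the form
norm, hence $\|V_1\psi\|$, and hence the local $W^2$ norms by elliptic
regularity. Restriction to a submanifold of codimension less than four is
continuous from $W^2_{\rm loc}$ to $L_{2,\rm loc}$. All elements of $\D(M_0)$
vanish on $Y$, so $\phi$ is not in their graph closure. We have proved the
following criterion.

\medskip\noindent
{\it Under {\rm(C)}, the operator $\frac12\Delta+V$ is essentially self-adjoint
on $\D(M_0)$ if and only if {\rm(\ref{criterion})} holds.}
\medskip

For scalar functions and a single submanifold, the threshold of codimension
four is classical \cite{Svendsen}. The criterion shows the role of the
projection $B^\chi$. It decides whether the differential equation needs a
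boundary condition, while the path integral needs no insertion in either case.

It matters that only $\Sigma$ is removed, and not all the nonprincipal orbits.
For $M=\R$ and $G=\Z_2$ the set $\Sigma$ is empty. A geodesic through the origin
projects to a reflected path with holonomy $\rho(-1)=\pm1$, and (\ref{main})
gives the Neumann or the Dirichlet evolution accordingly. If we took
$\Omega=\R\setminus\{0\}$, we would get the Dirichlet evolution in both sectors.

\section{Examples}

First take $M=\R^2$ and $G=SO(2)$, in the sector of angular momentum $l\in\Z$.
Let $\Omega=\R^2\setminus\{0\}$, and consider the inverse-square potential
$V=V_0=-k/r^2$, about which a question was raised at the end of
\cite{Tanimura}. Here $m=1$, $\gamma=1$, $j=r$, and
\begin{equation}
 \Lambda=\frac{l^2}{r^2},\qquad V_c=-\frac1{8r^2},\qquad
 W_x(v)=\frac{\nu^2-\frac14}{2(r+v)^2},\qquad \nu^2=l^2-2k .
\end{equation}
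The integrand of $\E(\psi)$ is
$\frac12(|\partial_r\psi|^2+\nu^2|\psi|^2/r^2)$, so (A) holds for $k\le l^2/2$.
We can take $L=\min(1,ar)$ with a small constant $a$ depending on $\nu$.
The short-time amplitude is
\begin{equation}
 (F_\tau\psi)(r)=w(r)\,e^{-i\tau(\nu^2-1/4)/2r^2}
 \int_0^\infty dr'\,\sqrt{\frac{r'}r}\;k_\tau(r'-r)\,\psi(r').
\end{equation}
By (\ref{main}) its powers converge for every $\nu\ge0$, including the critical
value $\nu=0$. The limit is the group of the Friedrichs extension, whose kernel
with respect to $r'dr'$ is known to be \cite{PI,KT}
\begin{equation}
 K_\nu(r,r';t)=\frac1{it}\,e^{i(r^2+r'^2)/2t}\,e^{-i\pi\nu/2}\,
 J_\nu\Big(\frac{rr'}t\Big).
\end{equation}

This example shows that $V_c$ cannot be omitted. For the free particle,
deleting $V_c$ from (\ref{main}) has the same effect as setting $k=-1/8$.
The integrals still converge, but to the Bessel kernel of order
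$\sqrt{l^2+1/4}$ instead of $|l|$. The term $-1/8r^2$ goes back to Edwards and
Gulyaev \cite{EG}. It is absent from the short-time radial kernel of
\cite{Tanimura} because $4l^2-1$ is replaced there by $4l^2$ in Hankel's
expansion.

Next take a molecule of $N\ge3$ particles in $\R^3$ with Coulomb forces. After
the center of mass is removed, $M=\R^{3N-3}$ with the mass metric, and
$G=SO(3)$. By Hardy's inequality the whole interaction can be taken as $V_1$ in
(C). The singular set consists of the collinear configurations. Thus
(\ref{main}) gives the exact evolution, for every total angular momentum, as an
integral over paths of noncollinear shapes in a space of dimension $3N-6$.

The nonzero collinear configurations form a manifold of dimension $N+1$, so
$c=2N-4$ there. At the total collision $c=3N-3\ge6$. For $N\ge4$ the condition
(\ref{criterion}) therefore holds in every sector. For $N=3$ it fails in every
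sector, because $c=2$ and each irreducible representation of $SO(3)$ has a
nonzero vector fixed by $SO(2)$. The Schr\"odinger operator on triangular
shapes thus has many self-adjoint extensions, and the path integral selects the
one which comes from the full molecule.

\section{Conclusion}

We have defined the reduced path integral by the measure (\ref{measure}) on
broken geodesics, and we have proved that it converges in real time for any
isometric action of a compact Lie group. The factorization into holonomy,
rotation and vibration proposed in \cite{Tanimura} is valid once the potential
$V_c$ is included. Paths near the singular orbits can be discarded in all
sectors, including those in which the reduced differential equation does not
determine the dynamics.

Some problems remain. Our convergence is strong convergence without a rate,
and our cutoff on the length of a step shrinks with $\tau$. On compact smooth
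manifolds Fukushima \cite{Fukushima} obtains a rate with a fixed cutoff, and it
would be interesting to know the true rate in the presence of singular orbits.
We have not proved pointwise convergence of the kernels. Finally, for the
inverse-square potential beyond the critical coupling there is no Friedrichs
extension, and our energy bound does not apply. The case in which the quantum
particle falls into the center is therefore not covered.

\appendix
\section{Estimates of a truncated Fresnel integral}

Here we prove (\ref{fbounds}). Put $b(y)=\eta(|y|^2)$ on $\R^m$ and
$b_h=e^{ih\nabla^2/2}b$. Completing the square in (\ref{f}) gives
\begin{equation}
 f(\lambda)=e^{-i\tau\lambda}\,b_h(y),\qquad
 \lambda=\tfrac12|\xi|^2,\quad y=\tau\xi/\ell,\quad |y|^2=2h\tau\lambda .
 \label{square}
\end{equation}
Fix an integer $N\ge2/\delta$, so that $h^N\le\tau^2$. The Fourier transform of
$b$ is a Schwartz function. Taylor's formula for the Fourier multiplier thus
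gives, uniformly in $y$,
\begin{equation}
 b_h=b+\sum_{k=1}^{N-1}\frac{(ih/2)^k}{k!}\,\nabla^{2k}b+O(h^N).
 \label{taylor}
\end{equation}
If $\tau\lambda\le1/4h$, then $|y|^2\le\frac12$ and $b_h=1+O(h^N)$. This is the
third bound of (\ref{fbounds}).

For general $y$ put $a=(1-b(y))^{1/N}\in[0,1]$. By (\ref{eta}) with $2N$ in
place of $N$, we have $|\nabla^{2k}b|\le Ca^{N-k}$ for $1\le k<N$. Hence
\begin{equation}
 |b_h|\le1-a^N+C\sum_{k=1}^Nh^ka^{N-k}\le1+C'h^N
\end{equation}
by Young's inequality. This is the first bound.

Finally, the modulus of the Fourier transform of $b_h$ does not depend on $h$,
so the second derivatives of $b_h$ are bounded uniformly in $h$. Since $b_h$ is
radial, its gradient vanishes at the origin, and $|\nabla b_h(y)|\le C|y|$.
From (\ref{square}) we have $d|y|/d\lambda=h\tau/|y|$. Therefore
$|f'+i\tau f|\le Ch\tau$, which is the second bound.

\end{document}
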